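\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Int}{\ensuremath{{\textstyle\int}}}
\newcommand{\Der}{\ensuremath{\partial}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\title{The chain rule in integro-differential rings:\\ normal forms and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

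\begin{document}

\maketitle

\begin{abstract}
Raab and Regensburger obtained unique normal forms for integro-differential operators over any integro-differential ring.
We extend their theorem to operators that also contain substitutions, which need be neither linear nor invertible.
For arbitrary coefficients, substitutions, and functionals, every operator is a sum of terms with at most one integration, and we determine all relations among such sums.
We then compare these formal operators with the maps they induce.
For real analytic functions and all analytic substitutions, every valid operator identity follows from the Leibniz rule, the chain rule, and the fundamental theorem of calculus.
The corresponding statement for polynomials is false.
Without substitutions, over any commutative ring whose constants form a field, operators with at most two terms decide whether the action determines the differential and integral parts of all normal forms.
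\end{abstract}

\section{Introduction}

Linear differential equations, their boundary conditions, and their Green's operators can all be expressed in one ring, the ring of integro-differential operators.
Raab and Regensburger \cite{RR} construct this ring from the Leibniz rule and the fundamental theorem of calculus.
Coefficients may be noncommutative and evaluation need not be multiplicative, so that matrices and singular functions are covered.
Their central result \cite[Thms.~4.2 and~A.5]{RR} provides unique normal forms, also in the presence of additional functionals.

The chain rule and its integrated form,
\[
 \frac{d}{dx}u(s(x))=s'(x)u'(s(x))
 \quad\text{and}\quad
 \int_{s(a)}^{s(b)}u(t)\,dt=\int_a^b s'(t)u(s(t))\,dt,
\]
lie outside that framework.
They are needed for changes of variables, for variable delays, and for equations of Mahler type.
In this paper, we add arbitrary substitutions $u\mapsto u\circ s$ to the operators and address two questions.
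The first is what becomes of the normal forms.
The second is whether the rules are \emph{complete}, that is, whether every operator identity that is true for a given class of functions can be derived from them.

Normal forms for integro-differential operators with multiplicative evaluation go back to \cite{Rosenkranz,RosenkranzRegensburger}, and polynomial coefficients are studied in detail in \cite{Bavula}.
Constant delays were added in \cite{Quadrat}.
The closest earlier result on substitutions is due to Hossein Poor, Raab, and Regensburger \cite{HRR}, who treat linear substitutions together with multiplicative functionals.
For linear substitutions in several variables, the question of completeness was raised in \cite{RGG}.
For Volterra operators with smooth kernels on functions that are flat at the initial point, uniqueness of normal forms as maps is shown in \cite{HaghanyKassaian}; neither evaluations nor substitutions occur there.
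We know of no earlier normal form theorem that allows nonlinear substitutions, or substitutions together with a non-multiplicative evaluation.

Section~\ref{sec:subst} introduces substitutions and functionals.
The main result is Theorem~\ref{thm:main} in Section~\ref{sec:ops}.
It shows, with no further hypothesis, that one integration per term suffices and that the only relations left are multilinearity, integration by parts, and change of variables in definite integrals.
It also characterizes the choices of integrands that give a direct decomposition of the operator ring.
For groups of substitutions, and for free monoids with freely adjoined functionals, we make the normal forms fully explicit.
The normal forms of \cite{RR} are the case of the trivial group.
The proof, given in the appendix, needs no computer verification.

In Section~\ref{sec:action}, we study the action on the coefficient ring.
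Over an integral domain whose quotient field has no new constants, all additional identities come from identities between functionals.
Example~\ref{ex:newconstants} shows that some condition on constants is needed here, and that such a condition is missing in \cite[Thm.~4.11]{RR}.
For operators without substitutions, Theorem~\ref{thm:twoterm} gives a necessary and sufficient criterion that also allows zero divisors.

Completeness is the subject of Section~\ref{sec:complete}.
We prove it for real analytic functions with all analytic substitutions (Theorem~\ref{thm:analytic}).
This is a univariate operator analog of the principle of Kontsevich and Zagier \cite{KontsevichZagier} that equalities of integrals should follow from the rules of calculus.
We disprove it for polynomials with all polynomial substitutions (Theorem~\ref{thm:poly}), using a phenomenon known from the polynomial moment problem.

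\paragraph{Conventions}
Rings are unital and nonzero, and they may be noncommutative.
Juxtaposition denotes products of operators, while the application of an operator is written with parentheses.
Thus $\E f$ is an operator and $\E(f)$ is a constant.
We abbreviate $f'=\Der(f)$.
Tensor products without subscript are taken over the ring of constants.

\section{Substitutions in integro-differential rings}
\label{sec:subst}

Following \cite{RR}, an \emph{integro-differential ring} $(\cR,\Der,\Int)$ is a ring $\cR$ with a derivation $\Der$, constants $\cC=\ker\Der$, and a $\cC$-bimodule map $\Int$ such that $\Der\Int=\id$.
Its \emph{evaluation} $\E=\id-\Int\Der$ is the projection onto the first summand of $\cR=\cC\oplus\Int(\cR)$.
We fix such a ring and put $x=\Int(1)$.

\begin{definition}
A \emph{substitution} is a ring endomorphism $\sigma$ of $\cR$ that fixes $\cC$ pointwise and for which there is $\sigma'\in\cR$ such that $\sigma(f)'=\sigma'\sigma(f')$ for all $f\in\cR$.
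It is \emph{constant} if $\sigma'=0$.
\end{definition}

Necessarily $\sigma'=\sigma(x)'$.
Computing $\sigma(fx)'$ by the chain rule and by the Leibniz rule shows that $\sigma'$ commutes with $\sigma(\cR)$, and in particular with $\cC$.
Substitutions are closed under composition, with $(\sigma\tau)'=\sigma'\sigma(\tau')$.
The constant ones are the ring homomorphisms $\cR\to\cC$ that fix $\cC$.

\begin{example}
On polynomials, and on smooth or analytic functions on an interval $I$, every map $s\colon I\to I$ of the same class gives a substitution $\sigma_s(u)=u\circ s$ with $\sigma_s'=s'$.
Constant maps $s$ give the point evaluations.
For $\mathbb{Q}\subseteq\cC$, the ring $\cC[x,x^{-1},\ln(x)]$ has the non-multiplicative evaluation that extracts the coefficient of $x^0\ln(x)^0$ \cite[Ex.~2.13]{RR}.
It admits the substitutions $x\mapsto x^n$, $\ln(x)\mapsto n\ln(x)$.
\qed
\end{example}

Let $\Sigma$ be a monoid of substitutions, with unit $\id$.
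Let $\cR\Sigma$ be the skew monoid ring, in which $\sigma f=\sigma(f)\sigma$, and let $\cC\Sigma$ be its subring with coefficients in $\cC$.
By the observations above, $\theta(f\sigma)=f\sigma'\sigma$ defines a ring endomorphism of $\cR\Sigma$, and $\delta(f\sigma)=f'\sigma$ satisfies $\delta(ab)=\theta(a)\delta(b)+\delta(a)b$.
So we can form the Ore extension
\[
 \cD=(\cR\Sigma)[\Der;\theta,\delta].
\]
It is generated by $\cR\Sigma$ and $\Der$ subject to $\Der f=f\Der+f'$ and $\Der\sigma=\sigma'\sigma\Der$.
The products $\sigma\Der^j$ form a left $\cR$-basis of $\cD$, and
\begin{equation}\label{eq:leftD}
 \Der\, g\sigma\Der^j=g\sigma'\sigma\Der^{j+1}+g'\sigma\Der^j.
\end{equation}
We write $\cD=\cD_+\oplus\cD_0$, where $\cD_+$ and $\cD_0$ are spanned by the basis elements with nonconstant and with constant $\sigma$, respectively.
Under a change of variables, integrands transform by
\[
 \sigma*L=\sigma'\sigma L\qquad(L\in\cD).
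\]
This makes $\cD$ a left $\cC\Sigma$-module, and $\sigma*(\Der K)=\Der\sigma K$.

If $\sigma'$ is not invertible, integration by parts cannot remove all derivatives from an integrand $g\sigma\Der^j$.
The next notion describes the integrands that remain.

\begin{definition}
A left $\cC$-submodule $\cT\subseteq\cD_+$ is a \emph{complement} if, for every $L\in\cD_+$, there are unique $K\in\cD_+$ and $t\in\cT$ with $L=\Der K+t$.
\end{definition}

\begin{lemma}\label{lem:complement}
\begin{enumerate}
\item Suppose that, for each nonconstant $\sigma\in\Sigma$, the map $g\mapsto g\sigma'$ is injective and $\cR=\cR\sigma'\oplus U_\sigma$ as left $\cC$-modules.
Then the sum of all $\cR\sigma$ and $U_\sigma\sigma\Der^j$, with $\sigma$ nonconstant and $j\ge1$, is a complement.
\item If $\cR$ is commutative and reduced and $\cC$ is a field of characteristic zero, then a complement exists for every $\Sigma$.
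\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, \eqref{eq:leftD} lets us reduce the coefficients of $L$ modulo $\cR\sigma'$, from the highest order down to order one.
If $K$ has a nonzero $\sigma$-component, then that of $\Der K$ has positive order and a nonzero leading coefficient in $\cR\sigma'$.
This gives uniqueness.

In the second case, it suffices to show that $K\mapsto\Der K$ is injective on $\cD_+$.
Let $K=\sum_{j=0}^m d_j\sigma\Der^j$ with $d_m\neq0$ and $\Der K=0$.
Put $s=\sigma(x)$ and $d_{m+1}=0$.
By \eqref{eq:leftD}, $d_0'=0$ and $d_j'=-d_{j-1}s'$ for $1\le j\le m+1$.
Inductively, $d_j=P_j(s)$ for polynomials $P_j$ over $\cC$ with $P_j'=-P_{j-1}$.
Hence $P_{m+1}\ne0$ and $P_{m+1}(s)=0$.
The minimal polynomial $P$ of $s$ is squarefree because $\cR$ is reduced, so $P'(s)$ is invertible.
Now $P'(s)s'=0$ shows that $\sigma$ is constant.
\end{proof}

The first part covers all integral domains whose constants form a field.
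For polynomials, one can take for $U_\sigma$ the polynomials of degree less than $\deg\sigma'$.
The second part covers smooth functions with all smooth substitutions.

To treat free functionals and point evaluations at the same time, we let the functionals form a bimodule.

\begin{definition}
A \emph{module of functionals} is a $(\cC,\cR\Sigma)$-bimodule $\Lambda$, together with a $\cC$-bimodule map $\varepsilon\colon\Lambda\to\cC$ and an element $\E\in\Lambda$ commuting with $\cC$, such that $\varepsilon(\lambda\sigma)=\varepsilon(\lambda)$ and $\varepsilon(\E f)=\E(f)$ for all $\lambda\in\Lambda$, $\sigma\in\Sigma$, and $f\in\cR$.
We put
\[
 \lambda(f)=\varepsilon(\lambda f)\quad\text{and}\quad\Lambda_0=\{\lambda\in\Lambda\mid\lambda(1)=0\}.
\]
\end{definition}

Each $\lambda$ thus acts as a right $\cC$-linear map $\cR\to\cC$, and $\lambda g\sigma$ acts as the corresponding composition.

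\begin{example}
Let $\Phi$ be a set of $\cC$-bimodule maps $\cR\to\cC$ containing $\E$.
The \emph{free} module of functionals on $\Phi$ is the free right $\cR\Sigma$-module with basis $\Phi$, where basis elements commute with $\cC$ and $\varepsilon(\varphi g\sigma)=\varphi(g)$.
If $\Phi$ consists of constant substitutions and $\Phi\Sigma\subseteq\Phi$, we may instead take $\Lambda=\bigoplus_{\varphi\in\Phi}\cC\varphi$ with $\varphi g\sigma=\varphi(g)(\varphi\circ\sigma)$.
\qed
\end{example}

\section{Integro-differential operators with substitutions}
\label{sec:ops}

We fix $(\cR,\Der,\Int)$, $\Sigma$, and $\Lambda$ as in the previous section.

\begin{definition}\label{def:A}
The \emph{ring $\cA$ of integro-differential operators with substitutions} is generated by the ring $\cD$, the elements of $\Lambda$, and a symbol $\Int$.
The relations are that $\Lambda\to\cA$ is a map of $(\cC,\cR\Sigma)$-bimodules, that $\Int$ commutes with $\cC$, and that
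\begin{gather}
 \Der\Int=1,\qquad \Int\Der=1-\E,\label{eq:FTC}\\
 Xf\lambda=X(f)\lambda\label{eq:lin}
\end{gather}
for all $X\in\{\Der,\Int\}\cup\Sigma\cup\Lambda$, $f\in\cR$, and $\lambda\in\Lambda$.
\end{definition}

All generators act on $\cR$ by right $\cC$-linear maps, and functionals have constant values.
Hence $\cR$ is a left $\cA$-module.
For $\Sigma=\{\id\}$ and $\Lambda$ free on $\Phi$, the ring $\cA$ is the ring $\cR\langle\Der,\Int,\Phi\rangle$ of \cite[Def.~A.4]{RR}.

Let $F=\Int(f)$.
Multiplying $\Int$, $\sigma\Int$, and $F\Int$ from the left by $1=\Int\Der+\E$, we obtain the first three rules in the right column of Table~\ref{tab:rules}.
The other entries are defining relations.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|r@{\ =\ }l|r@{\ =\ }l|}
\hline
 \Der f & f\Der+f' & \E\Int & 0\\
 \sigma f & \sigma(f)\sigma & \sigma\Int & \Int\sigma'\sigma+\E\sigma\Int\\
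 \Der\sigma & \sigma'\sigma\Der & \Int f\Int & F\Int-\Int F-\E F\Int\\
 \Der\Int & 1 & Xf\lambda & X(f)\lambda\\
\hline
\end{array}
\]
\caption{Rules for reducing to one integration per term, where $F=\Int(f)$}
\label{tab:rules}
\end{table}

For $\lambda\in\Lambda$, put $\lambda^0=\lambda-\lambda(1)\E\in\Lambda_0$, so that $\lambda\Int=\lambda^0\Int$.
For $\lambda\in\Lambda_0$ we have $\lambda\E=0$, and therefore
\begin{equation}\label{eq:definite}
 \lambda\Int\Der K=\lambda K
 \quad\text{and}\quad
 \lambda\sigma\Int L=\lambda\Int\,\sigma{*}L .
\end{equation}
These are the two usual rules for definite integrals.
They suggest the following model of the constant-valued operators.
Let $\Lambda[\Der]=\Lambda\otimes_{\cR\Sigma}\cD=\bigoplus_{j\ge0}\Lambda\Der^j$ and define the left $\cC$-module
\begin{equation}\label{eq:N}
 \cN=\frac{\Lambda[\Der]\oplus(\Lambda_0\otimes_{\cC\Sigma}\cD)}
 {\operatorname{span}\{\lambda\otimes\Der K-\lambda K\mid\lambda\in\Lambda_0,\ K\in\cD\}},
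\end{equation}
where $\Sigma$ acts on $\cD$ by $*$.
By \eqref{eq:definite}, sending $\lambda\Der^j$ to $\lambda\Der^j$ and $\lambda\otimes L$ to $\lambda\Int L$ gives a map $\cN\to\cA$.
Suppressing this map in the notation, we define the left $\cR$-linear map
\begin{gather*}
 \Psi\colon\cD\oplus(\cR\otimes\cD)\oplus(\cR\otimes\cN)\to\cA,\\
 (K,\ f\otimes L,\ g\otimes n)\mapsto K+f\Int L+gn.
\end{gather*}

\begin{theorem}\label{thm:main}
Let $(\cR,\Der,\Int)$ be any integro-differential ring, $\Sigma$ any monoid of substitutions, and $\Lambda$ any module of functionals.
\begin{enumerate}
\item The map $\Psi$ is surjective.
Its kernel is generated as a left $\cR$-module by the elements $(-K,\ 1\otimes\Der K,\ 1\otimes\E K)$ with $K\in\cD$.
\item For a left $\cC$-submodule $\cT\subseteq\cD_+$, the induced map
\[
 \Psi_\cT\colon\cD_+\oplus(\cR\otimes\cT)\oplus(\cR\otimes\cN)\to\cA
\]
is bijective if and only if $\cT$ is a complement.
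\end{enumerate}
\end{theorem}

The proof is in the appendix.
Given a complement, we call the three components of an operator its differential, integral, and initial part, and we identify $\cN$ with its image in $\cA$.
By the theorem and Table~\ref{tab:rules}, this image is the right ideal generated by $\Lambda$.
The \emph{initial operators} $\Psi(\cR\otimes\cN)$ form the two-sided ideal generated by $\Lambda$.

We now resolve the relations in \eqref{eq:N} in two situations.
As in \cite{RR}, uniqueness of a sum of products means uniqueness of the corresponding tensor over $\cC$.

\begin{corollary}\label{cor:group}
If $\Sigma$ is a group, then $\cN=\Lambda[\Der]\oplus(\Lambda_0\otimes\cR)$, and every operator is uniquely a sum of terms
\[
 f\sigma\Der^j,\quad f\Int g\sigma,\quad f\lambda\Der^j,\quad f\mu\Int g
\]
with $f,g\in\cR$, $\sigma\in\Sigma$, $\lambda\in\Lambda$, $\mu\in\Lambda_0$, and $j\ge0$.
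\end{corollary}
\begin{proof}
Each $\sigma'$ is central, and it is invertible because $\sigma'\sigma((\sigma^{-1})')=1$.
So $\cT=\cR\Sigma$ is a complement by Lemma~\ref{lem:complement}.
Moreover, $\cT=\bigoplus_\sigma\sigma*\cR\cong\cC\Sigma\otimes\cR$, and $\cD=\Der\cD\oplus\cT$ is a decomposition of $\cC\Sigma$-modules.
Hence
\[
 \Lambda_0\otimes_{\cC\Sigma}\cD=(\Lambda_0\otimes_{\cC\Sigma}\Der\cD)\oplus(\Lambda_0\otimes\cR).
\]
The map $\lambda\otimes\Der K\mapsto\lambda K$ is well defined on the first summand, since $\Der K$ determines $K$ and $\sigma*(\Der K)=\Der\sigma K$.
So the relations in \eqref{eq:N} eliminate exactly this summand.
\end{proof}

\begin{remark}
Let $\Sigma=\{\id\}$ and let $\Lambda$ be free on $\Phi$.
Then $\lambda\mapsto\lambda^0$ identifies the span of all $\varphi h$, where $h\in\Int(\cR)$ if $\varphi=\E$, with $\Lambda_0$.
We recover the normal forms $f\Der^j$, $f\Int g$, $f\varphi h\Der^j$, and $f\varphi h\Int g$ of \cite[Thm.~A.5]{RR}.
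A group of affine maps with multiplicative functionals is the situation considered in \cite{HRR}.
\qed
\end{remark}

\begin{corollary}\label{cor:free}
Let $\Lambda$ be free on $\Phi$, let $\Sigma$ contain no constant substitution, and let $\cT$ be a complement.
Then there is a split exact sequence
\[
 0\to\Lambda[\Der]\to\cN\to\Lambda_0\otimes_{\cC\Sigma}(\cD/\Der\cD)\to0.
\]
If moreover $\Sigma$ is the free monoid on a set $S$, then every operator is uniquely a sum of terms
\[
 f\sigma\Der^j,\quad f\Int t,\quad f\varphi g\sigma\Der^j,\quad f\varphi h\Int t,\quad f\E\tau\Int t
\]
with $f,g,h\in\cR$, $\sigma\in\Sigma$, $\tau\in S$, $t\in\cT$, $\varphi\in\Phi$, and $j\ge0$, where $h\in\Int(\cR)$ if $\varphi=\E$.
\end{corollary}
\begin{proof}
The cokernel of $\Lambda[\Der]\to\cN$ can be read off from \eqref{eq:N}.
Write $\Lambda=\bigoplus_\sigma V\sigma$ with $V=\bigoplus_\varphi\varphi\cR$, and define $\kappa(\Der K+t)=K$.
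The map $v\sigma\otimes L\mapsto v\kappa(\sigma*L)$ is well defined on $\Lambda\otimes_{\cC\Sigma}\cD$ and sends $\lambda\otimes\Der K$ to $\lambda K$.
It therefore induces a retraction $\cN\to\Lambda[\Der]$.

If $\Sigma$ is free on $S$, the augmentation ideal of $\cC\Sigma$ is the free right module on the elements $\tau-1$, $\tau\in S$, as in Fox's free differential calculus.
With $V_0=V\cap\Lambda_0$, we get
\[
 \Lambda_0=(V_0\otimes\cC\Sigma)\oplus\bigoplus_{\tau\in S}\E(\tau-1)\cC\Sigma.
\]
So the cokernel is $(V_0\otimes\cT)\oplus\bigoplus_{\tau\in S}\cT$, which accounts for the last two types of terms.
\end{proof}

For instance, this applies to polynomial coefficients over a field of characteristic zero and the iterates of any polynomial of degree at least two.
For a general monoid, the description of $\cN$ involves a tensor product over $\cC\Sigma$, and we do not claim an algorithm for deciding equality in it.

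\section{The action on the coefficient ring}
\label{sec:action}

Distinct elements of $\cA$ can induce the same map on $\cR$.
In this section, we examine how much of a normal form is determined by this map.
We assume that $\cR$ is commutative and that $\cC$ is a field whose elements commute with those of $\Lambda$.

\subsection{Integral domains}

Let $\cR$ be an integral domain with quotient field $\cQ$.
We say that $\cR$ has \emph{no new constants} if the constants of $\cQ$ are just $\cC$.
By Lemma~\ref{lem:complement}, we can fix a complement $\cT$.
Elements of $\cQ\cD=\bigoplus\cQ\sigma\Der^j$ define maps $\cR\to\cQ$, and left multiplication by $\Der$ extends to $\cQ\cD$ by \eqref{eq:leftD}.
The first lemma adapts the Dedekind--Artin argument for the independence of characters.

\begin{lemma}\label{lem:independent}
The maps $\sigma\Der^j$, where $\sigma$ ranges over all substitutions of $\cR$ and $j\ge0$, are linearly independent over $\cQ$.
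\end{lemma}
\begin{proof}
Let $P=\sum_\tau P_\tau$ act as zero, where $P_\tau\in\bigoplus_j\cR\tau\Der^j$, and suppose $P_\sigma\neq0$.
For $\tau\ne\sigma$, choose $h$ with $\sigma(h)\neq\tau(h)$.
Then $Ph-\tau(h)P$ acts as zero too.
Its $\tau$-component has lower order or vanishes, while the leading coefficient of the $\sigma$-component is multiplied by $\sigma(h)-\tau(h)$.
Repeating this step, we reach a relation $\sum_{j\ge k}d_j\sigma\Der^j$ with $d_k\neq0$.
But its value at $\Int^k(1)$ is $d_k$.
\end{proof}

\begin{lemma}\label{lem:nopoles}
Let $\cR$ have no new constants.
If $K\in\cQ\cD$ and $\Der K\in\cD$, then $K\in\cD$.
\end{lemma}
\begin{proof}
We may assume $K=\sum_jd_j\sigma\Der^j$.
Then $d_j'+d_{j-1}\sigma'\in\cR$ for all $j$, where $d_{-1}=0$.
If $d_{j-1}\in\cR$, then $d_j'\in\cR$ and $d_j-\Int(d_j')$ is a constant of $\cQ$.
Hence $d_j\in\cR$.
\end{proof}

\begin{theorem}\label{thm:domain}
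Let $\cR$ be an integral domain with no new constants, and let $\Sigma$ and $\Lambda$ be arbitrary.
An element of $\cA$ acts on $\cR$ with finite rank over $\cC$ if and only if it is an initial operator.
The annihilator of $\cR$ is $\cR\otimes\cN_0$, where $\cN_0$ consists of the elements of $\cN$ that act as zero.
\end{theorem}
\begin{proof}
Initial operators have finite rank.
For the converse, it suffices by Theorem~\ref{thm:main} to prove the following claim.
Let $L\in\cQ\cD_+$ and $t_1,\dots,t_m\in\cT$, let $f_1,\dots,f_m\in\cQ$ be linearly independent over $\cC$, and let $\mu_i\colon\cR\to\cC$ be linear maps.
If
\[
 L+\sum_{i=1}^mf_i\,(\Int t_i+\mu_i)=0
\]
as a map $\cR\to\cQ$, then $L=0$ and all $t_i=0$.

For $m=0$, this is Lemma~\ref{lem:independent}.
For $m\geq 1$, we divide by $f_m$ and so assume $f_m=1$.
Differentiation gives
\[
 \Big(\Der L+\sum_{i=1}^mf_it_i\Big)+\sum_{i=1}^{m-1}f_i'\,(\Int t_i+\mu_i)=0.
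\]
Since there are no new constants, $f_1',\dots,f_{m-1}'$ are linearly independent.
By induction, $t_1=\dots=t_{m-1}=0$ and $\Der L+t_m=0$.
Lemma~\ref{lem:nopoles} yields $L\in\cD_+$, so $L=t_m=0$ because $\cT$ is a complement.

Finally, an initial operator $\sum f_in_i$ with linearly independent $f_i\in\cR$ and $n_i\in\cN$ acts as zero if and only if every $n_i$ does.
\end{proof}

For groups of substitutions, definite integrals can be left out when testing faithfulness.
We use the first-order right multipliers from \cite[Lemma~4.9]{RR}.

\begin{theorem}\label{thm:groupfaithful}
Let $\cR$ be an integral domain with no new constants and let $\Sigma$ be a group.
Assume that, for each nonzero $\lambda\in\Lambda$, every nonzero differential ideal of $\cR$ contains an element $h$ with $\lambda h^k\neq0$ for all $k$.
Then $\cA$ acts faithfully on $\cR$ if and only if no nonzero element of $\Lambda[\Der]$ acts as zero.
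\end{theorem}
\begin{proof}
The condition is necessary by Corollary~\ref{cor:group}.
Suppose that it holds and that $\cN_0\neq0$.
Choose a nonzero element $\pi+\sum_{i=1}^m\lambda_i\Int g_i$ of the right ideal $\cN_0$, with $\pi\in\Lambda[\Der]$, $\lambda_i\in\Lambda_0$, and $m$ minimal.
Then $m\ge1$, and both the $\lambda_i$ and the $g_i$ are linearly independent.
By \eqref{eq:definite}, for $\lambda\in\Lambda_0$,
\begin{equation}\label{eq:multiplier}
 \lambda\Int g\,(h\Der+2h')=\lambda gh+\lambda\Int w,\quad\text{where }w=gh'-g'h.
\end{equation}
For $h=g_m$ and $g=g_i$, we have $w=-h^2(g_i/h)'$, which vanishes only for $i=m$.
So minimality forces $m=1$, and we write $\lambda=\lambda_1$.

Let $J$ be the set of all $h\in\cR$ such that $\pi_h+\lambda\Int h\in\cN_0$ for some $\pi_h\in\Lambda[\Der]$.
This is a nonzero ideal.
It is differential since $\lambda\Int h\Der=\lambda h-\lambda\Int h'$.
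For $h\in J$, \eqref{eq:multiplier} gives
\[
 \pi_h\,(h\Der+2h')+\lambda h^2\in\cN_0\cap\Lambda[\Der]=0.
\]
Let $\Lambda_h$ be the right $\cR$-module of functionals annihilated by some power of $h$, and write $\pi_h=\sum\mu_j\Der^j$.
If $j$ were maximal with $\mu_j\notin\Lambda_h$, the coefficient of $\Der^{j+1}$ in the last relation would give $\mu_jh\in\Lambda_h$, which is impossible.
So all $\mu_j$ lie in $\Lambda_h$, and hence so does $\lambda$.
As this holds for every $h\in J$, it contradicts the assumption.
Thus $\cN_0=0$, and Theorem~\ref{thm:domain} applies.
\end{proof}

\begin{example}
The assumption on differential ideals always holds if $\Lambda$ is free.
This extends the faithfulness criterion of \cite[Thm.~4.11]{RR}, for the action on rings $\cR$ with no new constants, to all sets of functionals and all groups of substitutions.
The assumption also holds if $\cR$ consists of analytic functions on an interval and $\Lambda$ has a basis of point evaluations, because a nonzero analytic function has a nonvanishing derivative of some order at every point.
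In that case, the action is faithful by Lemma~\ref{lem:independent}.
\qed
\end{example}

\begin{example}
Let $\cR$ be $\cC[x,x^{-1},\ln(x)]$ or $\cC((x))[\ln(x)]$ in characteristic zero, with $\Sigma=\{\id\}$.
It is observed in \cite[Sec.~4.1]{RR} that the operator $\E\ln(x)$ acts as zero.
In fact, it generates the annihilator of $\cR$ in $\cR\langle\Der,\Int,\E\rangle$.
To see this, take $\Lambda=\E\cR/\E\ln(x)\cR$.
Theorem~\ref{thm:groupfaithful} applies since the prime ideal $\ln(x)\cR$ contains no nonzero differential ideal.
An element $\sum_{j\le n}\E h_j\Der^j$, with all $h_j$ free of logarithms, maps the test function $x^{n-k}\ln(x)^n$ of \cite{RR} to $n!$ times the coefficient of $x^k$ in $h_n$.
So no nonzero element of $\Lambda[\Der]$ acts as zero.
\qed
\end{example}

\subsection{A criterion for commutative rings}

Now let $\Sigma=\{\id\}$.
The conclusion of Theorem~\ref{thm:domain} can fail in two simple ways.
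On smooth functions with $\Int=\int_0^x$, the operator $f\Int g$ acts as zero if $f$ is supported in $(0,1)$ and $g$ in $(2,3)$.
The second way occurs even over integral domains.

\begin{example}\label{ex:newconstants}
Let $J=e^x\mathbb{C}[x,e^x]$ and $\cR=\mathbb{R}[x]\oplus J$.
This is an integral domain with constants $\mathbb{R}$, and $\Der$ is bijective on $J$.
Define $\Int$ as $\int_0^x$ on $\mathbb{R}[x]$ and as $\Der^{-1}$ on $J$.
The induced evaluation is multiplicative.
Put $f=ie^x$ and $g=e^x$.
Since $\Int$ is $\mathbb{C}$-linear on the ideal $J$, the operator $f\Int g-g\Int f$ acts as zero on $\cR$.
It is not initial, because $f\otimes g\neq g\otimes f$ in $\cR\otimes_{\mathbb{R}}\cR$.

According to \cite[Thm.~4.11]{RR}, the annihilator of an integral domain should contain initial operators only.
The proof there relies on the Wronskian criterion \cite[Lemma~4.6]{RR}, which requires the constants of $\cQ$ to be quotients of constants of $\cR$.
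This fails for $f/g=i$.
The normal form theorems of \cite{RR} are not affected.
\qed
\end{example}

These two obstructions are the only ones, in any characteristic and regardless of zero divisors.

\begin{theorem}\label{thm:twoterm}
Let $\cR$ be commutative, let $\cC$ be a field, and let $\Sigma=\{\id\}$.
The annihilator of $\cR$ contains an operator that is not initial if and only if one of the following acts on $\cR$ like an initial operator:
\begin{enumerate}
\item $f\Int g$ with $f,g\in\cR$ nonzero,
\item $f\Int g-g\Int f$ with $f,g\in\cR$ linearly independent over $\cC$.
\end{enumerate}
\end{theorem}
\begin{proof}
The listed operators are not initial by Corollary~\ref{cor:group}, which proves one direction.
For the other, call an operator \emph{negligible} if it acts like an initial operator.
Equivalently, it vanishes on the common kernel of finitely many elements of $\cN$.
Negligible operators form a two-sided ideal.
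We write $\equiv$ for congruence modulo initial operators, so that $f\Int g\Int\equiv fG\Int-f\Int G$ with $G=\Int(g)$.

Let $a$ be negligible and not initial.
For large $k$, the operator $a\Int^k$ is congruent to a sum of terms $f\Int g$.
This sum is nonzero since $a\Int^k\Der^k\equiv a$.
So we can choose a nonzero negligible operator $P=\sum_{i=1}^mf_i\Int g_i$ with $m$ minimal.
Then both the $f_i$ and the $g_i$ are linearly independent.
If $m=1$, we are done.

Let $m\ge2$ and consider the $\cR$-module
\[
 H=\{h\in\cR^m\mid{\textstyle\sum_i}f_i\Int h_i\text{ is negligible}\}.
\]
By minimality, $h\in H$ and $h_1=0$ imply $h=0$.
For $u\in\cR$ with $P(u)=0$, put $G_i=\Int(g_iu)$.
Then
\[
 Pu\Int\equiv P(u)\Int-\sum_if_i\Int G_i=-\sum_if_i\Int G_i,
\]
so $G=(G_i)$ lies in $H$, as does $g=(g_i)$.
The element $G_1g-g_1G$ of $H$ has first entry zero, hence it vanishes.
Its second entry shows that $g_2\Int g_1-g_1\Int g_2$ annihilates $u$.
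This operator thus vanishes on the kernel of $P$ and is negligible.
\end{proof}

\section{Completeness of the rules of calculus}
\label{sec:complete}

In this section, $\cR$ is commutative, $\E\in\Sigma$, and $\Lambda$ has the constant substitutions in $\Sigma$ as a basis.
Then only the familiar rules remain in Definition~\ref{def:A}.

\begin{lemma}
In this situation, $\cA$ is the $\cC$-algebra generated by the algebra $\cR$, the monoid $\Sigma$, and $\Der,\Int$, subject to
\[
 \sigma f=\sigma(f)\sigma,\quad
 \Der f=f\Der+f',\quad
 \Der\sigma=\sigma'\sigma\Der,\quad
 \Der\Int=1,\quad
 \Int\Der=1-\E.
\]
\end{lemma}
\begin{proof}
In $\cA$, a constant $\varphi\in\Sigma$ equals $(\Int\Der+\E)\varphi=\E\varphi$, which is its copy in $\Lambda$.
After this identification, the bimodule relations and the relations \eqref{eq:lin} with $X\ne\Int$ already hold in $\cD$.
The remaining one follows from \eqref{eq:FTC}, since $\Int f\varphi=\Int\Der F\varphi=F\varphi-\E(F)\varphi=F\varphi$ for $F=\Int(f)$.
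\end{proof}

We say that the rules are \emph{complete} for $(\cR,\Sigma)$ if $\cA$ acts faithfully on $\cR$.
All rings below are integral domains with no new constants.
By Theorem~\ref{thm:domain} and Lemma~\ref{lem:independent}, $\Lambda[\Der]$ then embeds in $\cN$, and completeness is equivalent to
\begin{equation}\label{eq:goal}
 \cN_0\subseteq\Lambda[\Der].
\end{equation}
For example, the rules are complete for formal power series over a field of characteristic zero with all substitutions $\sigma_s$, $s\in x\cC[[x]]$, since there $\Lambda_0=0$.

For rings of functions, let $\E_a$ be evaluation at $a$ and put $\Int_a^b=(\E_b-\E_a)\Int$.
Then $\cN$ is spanned by $\Lambda[\Der]$ and the operators $\Int_a^bL$ with $L\in\cD$.
We have $\Int_a^b+\Int_b^c=\Int_a^c$, and \eqref{eq:definite} gives
\begin{equation}\label{eq:rules}
 \Int_a^b\Der K\in\Lambda[\Der]
 \quad\text{and}\quad
 \Int_{q(a)}^{q(b)}\,g\sigma_s\Der^j=\Int_a^b\,q'\,(g\circ q)\,\sigma_{s\circ q}\Der^j.
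\end{equation}

\subsection{Real analytic functions}

A sum of definite integrals can vanish through cancellation between different substitutions whose ranges overlap.
To derive such an identity, we bring these integrals to a common substitution.
Local inverses are not analytic at critical values, so the common substitution has to be sufficiently ramified there.

\begin{theorem}\label{thm:analytic}
Let $I$ be an open interval containing $0$.
Let $\cR$ be the ring of real analytic functions $I\to\mathbb{R}$ with $\Int=\int_0^x$, and let $\Sigma$ consist of the substitutions $\sigma_s$ for all analytic maps $s\colon I\to I$.
Then the rules are complete for $(\cR,\Sigma)$.
\end{theorem}
\begin{proof}
Let $n\in\cN_0$.
Modulo $\Lambda[\Der]$, it is a finite sum of terms $\Int_a^bg\sigma_s\Der^j$ with $a\ne b$.
We can drop the terms with constant $s$, since then $g\sigma_s\Der^j=\Der G\sigma_s\Der^j$ with $G=\Int(g)$.

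\emph{Subdivision.}
Split each interval of integration at the finitely many zeros of $s'$ in it.
Let $z_1<z_2<\dots$ be the finitely many values that the maps $s$ take at the endpoints of their pieces.
Split again at all preimages of these values.
After exchanging limits and changing signs where necessary, each term has the following property for some $k$: $s(a)=z_k$, $s(b)=z_{k+1}$, and $s'$ has no zero strictly between $a$ and $b$.

\emph{A common substitution.}
Fix $\alpha<\beta$ in $I$.
Choose an even integer $m>0$ that, for every term, is divisible by twice the order of vanishing of $s-s(a)$ at $a$ and by twice that of $s-s(b)$ at $b$.
Put
\[
 w_k=z_k+(z_{k+1}-z_k)\frac{(x-\alpha)^m}{(x-\alpha)^m+(x-\beta)^m}.
\]
This analytic function maps $I$ onto $[z_k,z_{k+1}]\subseteq I$.
It takes the value $z_k$ only at $\alpha$ and $z_{k+1}$ only at $\beta$, and it restricts to a diffeomorphism $(\alpha,\beta)\to(z_k,z_{k+1})$.

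For a term belonging to $k$, let $s^{-1}$ be the inverse of $s$ on the closed interval between $a$ and $b$, and let $q=s^{-1}\circ w_k\colon I\to I$.
Then $q(\alpha)=a$, $q(\beta)=b$, and $s\circ q=w_k$.
The map $q$ is analytic away from $\alpha$ and $\beta$.
Near $a$, write $s-z_k=\psi^e$, where $\psi$ is an analytic local coordinate that vanishes at $a$ and is positive on the side of $b$.
Near $\alpha$, we have $w_k-z_k=(x-\alpha)^mv$ with $v$ analytic and positive.
Since $m/e$ is even,
\[
 q=\psi^{-1}\big((x-\alpha)^{m/e}v^{1/e}\big)
\]
holds on both sides of $\alpha$.
So $q$ is analytic at $\alpha$.
The same argument with $z_{k+1}-s$ applies at $\beta$.
Hence $\sigma_q\in\Sigma$, and \eqref{eq:rules} yields the following equation in $\cA$:
\begin{equation}\label{eq:common}
 n=\pi+\sum_k\Int_\alpha^\beta L_k,
 \qquad\pi\in\Lambda[\Der],\quad L_k\in\bigoplus_j\cR\sigma_{w_k}\Der^j.
\end{equation}

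\emph{Separation.}
The right hand side of \eqref{eq:common} defines a functional on all smooth functions on $I$.
It is continuous for some $C^r$-norm on a compact subinterval.
As it vanishes on polynomials, it vanishes on all smooth functions by the Weierstrass approximation theorem.

Fix $k$.
Using \eqref{eq:leftD}, write $L_k=\Der K+\omega\sigma_{w_k}$ with $K\in\bigoplus_j\cQ\sigma_{w_k}\Der^j$ and $\omega\in\cQ$, where all denominators are powers of $w_k'$.
Let $u$ be smooth, with compact support in $(z_k,z_{k+1})$ that avoids the finitely many evaluation points of $\pi$.
Then $\pi(u)=0$, $L_l(u)=0$ for $l\neq k$, and the restriction of $K(u)$ to $(\alpha,\beta)$ is smooth with compact support.
Therefore
\[
 \int_\alpha^\beta\omega(t)\,u(w_k(t))\,dt=0.
\]
Here $u\circ w_k$ ranges over all test functions on $(\alpha,\beta)$ supported off a finite set.
So $\omega$ vanishes on $(\alpha,\beta)$, and $\omega=0$ by the identity theorem.
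Thus $L_k=\Der K$, and $K\in\cD$ by Lemma~\ref{lem:nopoles}.
By \eqref{eq:rules}, every summand of \eqref{eq:common} lies in $\Lambda[\Der]$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Polynomials}

For complex polynomials, Pakovich and Muzychuk \cite{PakovichMuzychuk} determined when a single integral $\int_a^bg(t)u(p(t))\,dt$ vanishes for all $u$.
This happens exactly if it is a sum of integrals that become trivial after a polynomial change of variables $q$ with $q(a)=q(b)$.
In our terms, all such identities follow from the rules.
For several intervals, further solutions arise from linear relations among the branches of $p^{-1}$, see \cite{ABM,GavrilovPakovich}.
We show that an identity of this known type cannot be derived, whatever auxiliary polynomial substitutions are used.

\begin{theorem}\label{thm:poly}
Let $\cC$ be a field of characteristic zero, let $\cR=\cC[x]$ with $\Int=\int_0^x$, and let $\Sigma=\{\sigma_s\mid s\in\cC[x]\}$.
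With $p=x^3-7x$, the operator
\[
 n=\big(\Int_{-3}^{-2}+\Int_{1}^{-1}+\Int_2^3\big)\sigma_p
\]
acts as zero on $\cR$, but it is nonzero in $\cA$.
\end{theorem}
\begin{proof}
On $[-6,6]$, the polynomial $p$ has three real inverse branches $y_1,y_2,y_3$, which run from $-3,1,2$ to $-2,-1,3$, respectively.
Their sum is zero.
Hence $n(u)=\int_{-6}^6(y_1+y_2+y_3)'u\,dz=0$ for $u\in\mathbb{Q}[x]$, and by linearity $n$ acts as zero on $\cR$.
Since $\cN$ embeds in $\cA$ by Theorem~\ref{thm:main}, it remains to find a linear form on the module \eqref{eq:N} that does not vanish at $n$.

For nonconstant $s$, each $L\in\bigoplus_j\cR\sigma_s\Der^j$ is uniquely of the form $\Der K+v_Ls'\sigma_s$ with $K\in\bigoplus_j\cC(x)\sigma_s\Der^j$ and $v_L\in\cC(x)$.
For nonconstant $r\in\cC[x]$, we have $v_{\sigma_r*L}=v_L\circ r$.
For nonconstant $q\in\cC[x]$, define the normalized trace $\tr_q\colon\cC(x)\to\cC(x)$ by
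\[
 \tr_q(v)\circ q=\tfrac{1}{\deg q}\Tr_{\cC(x)/\cC(q)}(v).
\]
Transitivity of the trace gives $\tr_{q\circ r}(v\circ r)=\tr_q(v)$.
The function $1/p'$ has degree two, so it does not lie in $\cC(p)$.
Choose a $\cC$-linear form $\ell$ on $\cC(x)$ that vanishes on $\cC(p)$ and has $\ell(1/p')=1$.

For nonconstant $s$, there is at most one polynomial $q$ with $s=p\circ q$.
Indeed, a second one $\tilde q$ would satisfy $(q-\zeta\tilde q)(q-\zeta^2\tilde q)=7$, with $\zeta$ a primitive third root of unity, and then $q$ would be constant.
For $a\in\cC$ and $L\in\bigoplus_j\cR\sigma_s\Der^j$, we put
\[
 B(\E_a,L)=\ell(\tr_q(v_L))
\]
if $s=p\circ q$ with $q$ nonconstant and $q(a)=3$, and $B(\E_a,L)=0$ otherwise.
We extend $B$ bilinearly to $\Lambda\times\cD$.
Then $B(\lambda,\Der K)=0$.
We claim that
\begin{equation}\label{eq:balanced}
 B(\lambda\sigma_r,L)=B(\lambda,\sigma_r*L)\qquad\text{for all }\lambda\in\Lambda_0.
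\end{equation}
If $r$ or $s$ is constant, both sides vanish.
Otherwise, we check \eqref{eq:balanced} even for $\lambda=\E_a$, where $\E_a\sigma_r=\E_{r(a)}$.
If $s=p\circ q$ for a polynomial $q$, it follows from $\tr_{q\circ r}(v_L\circ r)=\tr_q(v_L)$.

If $s$ has no such factorization, the left hand side vanishes, and we only need to consider the case $s\circ r=p\circ q$.
Call this polynomial $z$.
A root of $p(Y)-z$ in $\cC(r)$ would give $s=p\circ q_0$ with $q_0$ rational, and $q_0$ would be a polynomial because it is integral over $\cC[x]$.
So the cubic $p(Y)-z$ is irreducible over $\cC(r)$.
Hence $\cC(r)$ and $\cC(q)$ are linearly disjoint over $\cC(z)$, and the trace of $v_L\circ r$ down to $\cC(q)$ lies in $\cC(z)$.
This means $\tr_q(v_L\circ r)\in\cC(p)$, so the right hand side vanishes too.

Consequently, there is a linear form on $\cN$ that is zero on $\Lambda[\Der]$ and sends $\lambda\otimes L$ to $B(\lambda,L)$.
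For $L=\sigma_p$, we have $q=x$ and $v_L=1/p'$.
Of the six limits in $n$, only $3$ contributes, and the value at $n$ is $\ell(1/p')=1$.
\end{proof}

\begin{remark}
Over $\mathbb{R}$, an operator with polynomial coefficients and substitutions that vanishes on polynomials also vanishes on analytic functions, again by Weierstrass approximation.
By Theorem~\ref{thm:analytic}, every valid identity of real polynomial operators therefore has a derivation in which analytic coefficients and substitutions are allowed in intermediate steps.
Theorem~\ref{thm:poly} shows that one cannot always stay within the polynomials.
\qed
\end{remark}

\appendix

\section{Proof of the normal form theorem}

We prove Theorem~\ref{thm:main} by letting the generators act on the proposed normal forms, a method due to van der Waerden \cite{vdW}.
It replaces the resolution of ambiguities used in \cite{HRR,RR}.

\subsection{The module of reduced expressions}

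Let $\widetilde M$ be the domain of $\Psi$.
We write its elements as sums of terms $L$, $f\langle L\rangle$, and $fn$, which stand for $L\in\cD$, $f\otimes L\in\cR\otimes\cD$, and $f\otimes n\in\cR\otimes\cN$.
For $\lambda\in\Lambda$, the symbol $\lambda L$ denotes the class in $\cN$ of this element of $\Lambda[\Der]$, and $[\lambda\,|\,L]$ denotes the class of $\lambda^0\otimes L$.
Then $[c\E\,|\,L]=0$ for $c\in\cC$.
From \eqref{eq:N} and $(\lambda\sigma)^0=\lambda^0\sigma+\lambda(1)(\E\sigma)^0$, we get
\begin{align}
 [\lambda\,|\,\Der K]&=\lambda K-\lambda(1)\E K,\label{eq:R1}\\
 [\lambda\sigma\,|\,L]&=[\lambda\,|\,\sigma*L]+\lambda(1)[\E\sigma\,|\,L].\label{eq:R2}
\end{align}
Let $W$ be the left $\cR$-module generated by all $\rho(K)=\langle\Der K\rangle-K+\E K$, and let $M=\widetilde M/W$.
By \eqref{eq:FTC}, $\Psi$ vanishes on $W$.

The ring $\cR$ acts on $\widetilde M$ by left multiplication.
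Table~\ref{tab:action} defines additive maps for the other generators.
The formulae are balanced over $\cC$, because $\Der$, $\Int$, $\sigma$, $\sigma'$, and $\E$ commute with constants.
A comparison with Table~\ref{tab:rules} shows that
\begin{equation}\label{eq:equivariant}
 \Psi(X\cdot m)=X\Psi(m)
\end{equation}
for every generator $X$ and every $m\in\widetilde M$.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
 X & X\cdot L & X\cdot f\langle L\rangle & X\cdot fn\\
\hline
 \Der & \Der L & f'\langle L\rangle+fL & f'n\\
 \sigma & \sigma L & \sigma(f)\big(\langle\sigma*L\rangle+[\E\sigma\,|\,L]\big) & \sigma(f)n\\
 \lambda & \lambda L & [\lambda f\,|\,L] & \lambda(f)n\\
 \Int & \langle L\rangle & F\langle L\rangle-\langle FL\rangle-[\E F\,|\,L] & Fn\\
\hline
\end{array}
\]
\caption{Action of the generators on $\widetilde M$, where $F=\Int(f)$}
\label{tab:action}
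\end{table}

\begin{lemma}\label{lem:module}
The maps in Table~\ref{tab:action} preserve $W$ and make $M$ a left $\cA$-module.
\end{lemma}
\begin{proof}
We use \eqref{eq:R1}, $\sigma*(\Der K)=\Der\sigma K$, $\E(F)=0$, and $\Der FK=F\Der K+fK$ to compute
\begin{align*}
 \Der\cdot f\rho(K)&=f'\langle\Der K\rangle+f\Der K-\Der fK+f'\E K=f'\rho(K),\\
 \sigma\cdot f\rho(K)&=\sigma(f)\big(\langle\Der\sigma K\rangle+[\E\sigma\,|\,\Der K]-\sigma K+\E K\big)=\sigma(f)\rho(\sigma K),\\
 \lambda\cdot f\rho(K)&=[\lambda f\,|\,\Der K]-\lambda fK+\lambda(f)\E K=0,\\
 \Int\cdot f\rho(K)&=F\langle\Der K\rangle-\langle F\Der K\rangle-\E FK-\langle fK\rangle+F\E K\\
 &=F\rho(K)-\rho(FK).
\end{align*}
So $W$ is preserved, and we turn to the defining relations of $\cA$.

The following can be read off from the table.
The relations $\Der f=f\Der+f'$ and $\sigma f=\sigma(f)\sigma$ hold, $\id\in\Sigma$ acts as the identity, and $\Int$ commutes with $\cC$.
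The action of $\Lambda$ is additive and respects multiplication by $\cC$ on the left and by $\cR$ on the right.
Relation \eqref{eq:lin} holds by the last column, since every $\lambda$ maps $\widetilde M$ into $\cN$.

Next, consider the relations for the products $\sigma\tau$, $\lambda\sigma$, and $\Der\sigma$.
They hold on the terms $L$ and $fn$, because they hold in $\cD$, $\Lambda[\Der]$, and $\cR$.
On $\langle L\rangle$, \eqref{eq:R2} gives
\begin{align*}
 \sigma\cdot(\tau\cdot\langle L\rangle)&=\langle(\sigma\tau)*L\rangle+[\E\sigma\,|\,\tau*L]+[\E\tau\,|\,L]=(\sigma\tau)\cdot\langle L\rangle,\\
 \lambda\cdot(\sigma\cdot\langle L\rangle)&=[\lambda\,|\,\sigma*L]+\lambda(1)[\E\sigma\,|\,L]=(\lambda\sigma)\cdot\langle L\rangle,
\end{align*}
and we have $\Der\cdot(\sigma\cdot\langle L\rangle)=\sigma*L=\sigma'\sigma\cdot(\Der\cdot\langle L\rangle)$.
These equations extend to $f\langle L\rangle$ by the rules for moving $f$ that are already established.
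For the last one, note that the map $\Delta=\Der\sigma-\sigma'\sigma\Der$ satisfies $\Delta f=\sigma(f)\Delta$, since $\sigma'$ commutes with $\sigma(f)$.

It remains to check \eqref{eq:FTC}.
The table shows directly that $\Der\Int=1$ holds on all terms and that $\Int\Der=1-\E$ holds on $fn$.
On $L$, the latter relation holds modulo $\rho(L)$.
Finally, with $c=\E(f)$ we have $\Int(f')=f-c$, and so
\begin{align*}
 \Int\cdot(\Der\cdot f\langle L\rangle)
 &=(f-c)\langle L\rangle-\langle(f-c)L\rangle-[\E f-c\E\,|\,L]+\langle fL\rangle\\
 &=f\langle L\rangle-[\E f\,|\,L]=(1-\E)\cdot f\langle L\rangle.\qedhere
\end{align*}
\end{proof}

\subsection{Relations and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:module} and \eqref{eq:equivariant}, $\Psi$ induces an $\cA$-linear map $M\to\cA$.
It is surjective because it sends $1\in\cD$ to $1$.
By Table~\ref{tab:action}, the operators $L$, $\Int L$, $\lambda L$, and $\lambda\Int L$ send $1\in M$ to $L$, $\langle L\rangle$, $\lambda L$, and $[\lambda\,|\,L]$, respectively.
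Hence $\Psi(m)\cdot1=m$ for all $m\in M$, and the map is injective.
This proves the first part.

Let $\cT$ be a complement.
Then $\cT$ is a direct summand of the left $\cC$-module $\cD$, so the domain $M_\cT$ of $\Psi_\cT$ is a submodule of $\widetilde M$.
The module $\cD_0$ has a left $\cR$-basis of elements $w=\varphi\Der^j$ with $\varphi$ constant, and these satisfy $\Der w=0$.
Define a left $\cR$-linear projection $P\colon\widetilde M\to M_\cT$ as the identity on $\cD_+$ and $\cR\otimes\cN$, and by
\[
 P\langle\Der K+t\rangle=K-\E K+\langle t\rangle,\quad
 P(gw)=g\,\E w,\quad
 P\langle gw\rangle=\Int(g)\,\E w
\]
for $K\in\cD_+$, $t\in\cT$, and $g\in\cR$.
In $\cA$, we have $w=(\Int\Der+\E)w=\E w$.
Together with \eqref{eq:FTC} and \eqref{eq:lin}, this gives $\Psi P=\Psi$, so $\Psi_\cT$ is surjective.
Moreover, $P(\rho(K))=0$ for $K\in\cD_+$, and by \eqref{eq:R1}
\[
 P(\rho(gw))=(g-\E(g))\,\E w-g\,\E w+\E gw=[\E g\,|\,\Der w]=0.
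\]
So $P$ vanishes on $W=\ker\Psi$.
As $P$ is the identity on $M_\cT$, the map $\Psi_\cT$ is injective.

Conversely, let $\Psi_\cT$ be bijective and let $L\in\cD_+$.
Write $\Int L=K+\sum f_i\Int t_i+\sum g_jn_j$ accordingly.
Multiplying by $\Der$ from the left and comparing components, we get
\[
 L=\Der K+\sum f_it_i\quad\text{and}\quad\sum f_i'\otimes t_i=0.
\]
Applying $\Int\otimes\id$ to the second equation shows $\sum f_i\otimes t_i=1\otimes t$ with $t=\sum\E(f_i)t_i\in\cT$.
Hence $L=\Der K+t$.
If $\Der K+t=0$, then multiplication by $\Int$ gives $K+\Int t-\E K=0$ in $\cA$, so $K=0$ and then $t=0$.
Thus $\cT$ is a complement.
\end{proof}

\end{document}
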